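\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Graphs and binary matroids whose characteristic roots are real or nearly real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05B35; Secondary 05C31, 05C15}

\keywords{Flow roots, characteristic polynomials, binary matroids, supersolvable matroids, beta invariant}

\begin{abstract}
We prove that a bridgeless graph whose flow roots all lie within distance $3/5$ of the real axis is the dual of a planar chordal graph. We also prove that a simple binary matroid with no $M(K_5)$-minor is supersolvable if and only if its characteristic roots are real and it does not contain one particular $11$-element matroid of rank $4$. For matroids without that restriction, and in particular for regular matroids, this establishes a conjecture of Kung and Royle, with real roots in place of integral roots.
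\end{abstract}

\maketitle

\section{Introduction}

When the roots of a graph polynomial are confined to a small part of the complex plane, one hopes for a structural explanation. The chromatic roots of a chordal graph are integers, and Dong and Koh \cite{DK} showed that among planar graphs the converse holds. It fails in general: the graph obtained from $K_6$ by subdividing an edge has chromatic polynomial $\lambda(\lambda-1)(\lambda-2)(\lambda-3)^3(\lambda-4)$.

The {\em flow polynomial} $F(G;\lambda)$, which counts nowhere-zero flows, is better behaved. Kung and Royle \cite{KR} proved that a bridgeless graph has only integral flow roots if and only if it is the dual of a planar chordal graph. For $3$-connected cubic graphs they needed only that the roots be real. Dong \cite{Dong} extended this to all graphs with real flow roots none of which is in the interval $(1,2)$, and Zhang and Dong \cite{ZD} have recently shown that real roots always suffice. Our first result says that the remaining graphs do not even come close to having real roots.

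\begin{theorem}\label{graphmain}
Let $G$ be a bridgeless graph. If every flow root $\lambda$ of $G$ satisfies $|\mathrm{Im}\,\lambda|\le 3/5$, then $G$ is the dual of a planar chordal graph.
\end{theorem}

The constant cannot be raised to $\sqrt3/2$, because four parallel edges have flow polynomial $(\lambda-1)(\lambda^2-3\lambda+3)$. We do not know its best value.

In terms of matroids, the theorem of Kung and Royle says that a cographic matroid with integral characteristic roots is supersolvable. They conjectured \cite[Section~6]{KR} that the same is true of every binary matroid with no $M(K_5)$-minor. Our second result proves this, for real roots, provided that a single small restriction is absent. As in \cite{MRW}, let $C_{12}$ be the complement of a line in $\mathrm{PG}(3,2)$, and let $C_{11}$ be $C_{12}$ with one point deleted.

\begin{theorem}\label{matroidmain}
Let $M$ be a simple binary matroid with no $M(K_5)$-minor. Then $M$ is supersolvable if and only if its characteristic roots are real and it has no $C_{11}$-restriction.
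\end{theorem}

Regular matroids have no $C_{11}$-restriction. Hence Theorem~\ref{matroidmain} contains the theorem of Zhang and Dong, and it shows that a $K_5$-minor-free graph with real chromatic roots is chordal. It does not settle the whole conjecture, since we have not ruled out a counterexample containing $C_{11}$. Section~\ref{supersolvable} describes what is left. A related result is that of Liang and Wang \cite{LW}, who show that a regular matroid is supersolvable if it is realized by a free arrangement, a stronger hypothesis than having integral roots.

We follow \cite{KR} in reading combinatorial information from the leading coefficients and in decomposing by a product formula. The fact that the derivative at $1$ is a nonzero integer is the key to \cite{ZD}. We exploit integrality by the method of auxiliary functions, familiar from Smyth's work on traces of algebraic integers \cite{Smyth}. Two power sums of the roots then give Theorem~\ref{graphmain}. For Theorem~\ref{matroidmain} we use the third power sum to bound Crapo's beta invariant from above in terms of the number of $M(K_4)$-restrictions. Sections~\ref{fano}--\ref{beta} prove a matching lower bound by determining how these restrictions can be arranged.

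\section{Preliminaries}

Our terminology follows Oxley \cite{Oxley}. The {\em characteristic roots} of a matroid $M$ are the roots of its characteristic polynomial $\chi(M;\lambda)$. If $M$ is loopless, this polynomial is unchanged by simplification and has no real root less than $1$ (see \cite{Jackson}). The flow polynomial of a graph is the characteristic polynomial of its cocycle matroid.

The {\em beta invariant} is $\beta(M)=|\chi'(M;1)|$. For a nonempty loopless matroid it is positive exactly when $M$ is connected, and
\begin{equation}\label{delcon}
\beta(M)=\beta(M\backslash e)+\beta(M/e)
\end{equation}
whenever $e$ is neither a loop nor a coloop \cite{Crapo}. It is multiplicative under series and parallel connection of connected matroids with at least two elements, and it equals $1$ precisely for series-parallel networks \cite{Bry71}. We shall also use Tutte's observation that if $M$ is connected, then so is one of $M\backslash e$ and $M/e$.

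We regard a simple binary matroid as a set of nonzero vectors over $\mathrm{GF}(2)$. We write $\spn A$ for the span of $A$, and $\sqcap(A,B)$ for the dimension of $\spn A\cap\spn B$. The contraction $M/C$ is the set of nonzero images of elements of $M$ modulo $\spn C$. A subspace meeting $\spn C$ trivially is identified with its image. A {\em triangle} is a $3$-point line, and a {\em plane} is a flat of rank $3$.

We say that $M$ {\em splits} if it is the union of two proper flats $M_1$ and $M_2$ such that $\sqcap(M_1,M_2)\le2$ and every nonzero vector of $\spn{M_1}\cap\spn{M_2}$ is in $M$. Then $T=M_1\cap M_2$ is empty, a point or a triangle, and Brylawski's formula \cite{Bry75} gives
$$
\chi(M;\lambda)=\frac{\chi(M_1;\lambda)\,\chi(M_2;\lambda)}{\chi(T;\lambda)}.
$$
The characteristic polynomial of a modular flat divides that of the matroid \cite{St71}. As $T$ is modular, it follows that every characteristic root of $M_1$ or $M_2$ is a characteristic root of $M$.

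A matroid is {\em supersolvable} if it has a maximal chain of modular flats. In that case its flats are supersolvable and its characteristic roots are integers \cite{St72}. Let $\cS$ be the smallest class that contains the empty matroid, the point, the triangle, $M(K_4)$ and the Fano plane $F_7$, and that contains every matroid which splits into two of its members.

\begin{lemma}\label{glue}
Every member of $\cS$ is supersolvable.
\end{lemma}

\begin{proof}
A maximal chain of flats $X_0\subset\cdots\subset X_r$ consists of modular flats if the sum of any two elements of $X_i-X_{i-1}$ is always in $X_{i-1}$ (see \cite[Section~6.9]{Oxley}). We show by induction that a member $M$ of $\cS$ has such a chain through any given point or triangle $T'$. This is clear for the five initial matroids. Suppose that $M$ splits into members $M_1$ and $M_2$. We may assume that $T'\subseteq M_1$. Take a chain of $M_1$ through $T'$ and a chain $(X_i)$ of $M_2$ through $M_1\cap M_2$, and continue the first by the flats $M_1\cup X_i$ with $X_i\supsetneq M_1\cap M_2$.
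\end{proof}

\begin{lemma}\label{twotree}
A simple connected binary matroid of rank $r\ge3$ whose characteristic roots are all $1$ or $2$ splits.
\end{lemma}

\begin{proof}
Its characteristic polynomial is $(\lambda-1)(\lambda-2)^{r-1}$, so it has beta invariant $1$ and $2r-1$ elements. It is therefore the cycle matroid of a maximal simple series-parallel graph, that is, of a $2$-tree. Such a graph has a triangle with a vertex of degree $2$, and the matroid splits at the opposite edge.
\end{proof}

\section{Polynomials with real or nearly real roots}

Both lemmas in this section compare a sum over the roots with the logarithm of a nonzero integer. Roots are listed with multiplicity, and $\log$ is the natural logarithm.

\begin{lemma}\label{strip}
Let $\lambda_1,\ldots,\lambda_d$ be the roots of a monic polynomial with integer coefficients, and suppose that $|\mathrm{Im}\,\lambda_i|\le3/5$ for all $i$. Then, for every integer $a$,
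$$
\sum_i(\lambda_i-a)(\lambda_i-a-1)\ge0,
$$
with equality only if every root is $a$ or $a+1$.
\end{lemma}

\begin{proof}
Write $\lambda=a+\frac12+u+iv$ with $|v|\le 3/5$, and put $w=(\lambda-a)(\lambda-a-1)$. The real part of $w$ is $x=u^2-v^2-\frac14$. Hence $x\ge-0.61$ and $u^2\le x+0.61$, so
$$
|w|^2=x^2+4u^2v^2\le x^2+1.44x+0.8784.
$$
The exponential function is bounded below by its cubic Taylor polynomial, and so
$$
e^{3x/2}-|w|^2\ge 0.1216+0.06x+0.125x^2+0.5625x^3.
$$
This cubic is increasing, and its value at $-0.61$ exceeds $0.003$. Therefore $\mathrm{Re}\,w>\frac43\log|w|$ whenever $w\neq0$.

The roots other than $a$ and $a+1$ are the roots of a monic integer polynomial $q$. If there are any, then summing over them shows that the sum in the lemma is greater than $\frac43\log|q(a)q(a+1)|$, which is non-negative.
\end{proof}

\begin{lemma}\label{cubic}
Let $p$ be a monic polynomial with integer coefficients whose roots $\lambda_1,\ldots,\lambda_d$ are real and greater than $1$. Then
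$$
\sum_i\binom{\lambda_i}{3}\ge\log_2|p(1)|,
$$
with equality only if every root is $2$ or $3$.
\end{lemma}

\begin{proof}
Put $y=\lambda-1>0$ and $w=(\lambda-2)(\lambda-3)$. Then
$$
f(\lambda)=\binom\lambda3-\log_2(\lambda-1)=\frac{w(y+3)}6+(y-1-\log_2y),
$$
and $f(2)=f(3)=0$. If $y\notin[1,2]$, then $w>0$ and the last bracket is positive by concavity of the logarithm, so $f(\lambda)>w/2>\log w$. If $1<y<2$, then $-\frac14\le w<0$, and
$$
f(\lambda)>-\tfrac5{24}-1>-\log4\ge\log|w|.
$$
Thus $f(\lambda)>\log|w|$ unless $\lambda$ is $2$ or $3$. Now sum over the other roots as in the previous proof.
\end{proof}

\section{Lines and planes}

The first three power sums of the characteristic roots are determined by the flats of rank at most $3$. For graphs, the formula for the third coefficient used below is due to Farrell \cite{Farrell}.

\begin{lemma}\label{sums}
Let $M$ be a simple binary matroid with $n$ elements, $\gamma$ triangles and characteristic roots $\lambda_1,\ldots,\lambda_r$. Then
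$$
\sum_i\lambda_i=n,\qquad\sum_i\lambda_i^2=n+2\gamma.
$$
Suppose also that $M$ has no $F_7$-restriction, that $k$ of its planes are isomorphic to $M(K_4)$, and that $c$ of its planes are $4$-element circuits. Then
$$
\sum_i\binom{\lambda_i}3=k-\frac c2.
$$
\end{lemma}

\begin{proof}
The elementary symmetric functions of the roots are $e_1=n$, $e_2=\binom n2-\gamma$ and $e_3=\sum_P|\chi(P;0)|$, where $P$ runs over the planes. Let $b(P)$ be the number of bases of $P$, and let $\tau(P)$ be the number of pairs consisting of a triangle of $P$ and a point of $P$ not on it. Then $\sum_P b(P)=\binom n3-\gamma$ and $\sum_P\tau(P)=(n-3)\gamma$. There are five possible planes.
$$
\begin{array}{l|ccc|c}
P&|\chi(P;0)|&b&\tau&|\chi(P;0)|-b+\tau\\ \hline
\text{three points}&1&1&0&0\\
\text{triangle and point}&2&3&1&0\\
\text{$4$-element circuit}&3&4&0&-1\\
M(K_4\backslash e)&4&8&4&0\\
M(K_4)&6&16&12&2
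\end{array}
$$
Hence $e_3=\binom n3-(n-2)\gamma-c+2k$. Newton's identities give the first two formulas and $\sum\lambda_i^3=n+6\gamma-3c+6k$, from which the third follows.
\end{proof}

\section{Graphs with nearly real flow roots}

By Lemma~\ref{glue} and the theorem of Kung and Royle, Theorem~\ref{graphmain} is a consequence of the following statement, applied to the simplification of the cocycle matroid.

\begin{theorem}\label{cographic}
Let $M$ be a simple cographic matroid whose characteristic roots all satisfy $|\mathrm{Im}\,\lambda|\le3/5$. Then $M\in\cS$.
\end{theorem}

\begin{proof}
By induction we may assume that $M$ does not split and has rank $r\ge3$. Then $M$ is the cocycle matroid of a $2$-connected, $3$-edge-connected graph $G$ with $n$ edges and $\nu=n-r+1$ vertices. A triangle $T$ of $M$ is a minimal $3$-edge cut of $G$. If both sides of the cut contained an edge, then $M/T$ would be disconnected and $M$ would split along $T$. So $\gamma$ is at most the number of vertices of degree $3$.

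If $G$ is not cubic, then Lemma~\ref{sums} gives
$$
\sum_i(\lambda_i-1)(\lambda_i-2)=2(\gamma-\nu+1)\le0.
$$
By Lemma~\ref{strip} every root is $1$ or $2$, and this contradicts Lemma~\ref{twotree}.

Thus $G$ is cubic, $n=3r-3$ and $\gamma\le2r-2$. Let $\lambda_1=1$. Applying Lemma~\ref{strip} to $\chi(M;\lambda)/(\lambda-1)$, we find that
$$
0\le\sum_{i\ge2}(\lambda_i-2)(\lambda_i-3)=2\gamma-4n+6r-2\le6-2r.
$$
Hence $r=3$, $n=6$ and $M=M(K_4)$.
\end{proof}

\section{Fano planes and M\"obius matroids}\label{fano}

Let $\cK$ be the class of simple binary matroids with no $M(K_5)$-minor. We call a restriction $X$ isomorphic to $M(K_4)$ a {\em tetrahedron}. It consists of all the nonzero vectors of $\spn X$ except one, its {\em missing point} $p_X$. When a vector $t$ has been specified, $u\equiv v$ means that $u$ and $v$ are equal modulo $t$.

\begin{lemma}\label{k5}
A simple binary matroid $M$ has an $M(K_5)$-restriction in each of the following cases.

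{\rm(a)} It contains a tetrahedron $X$ and independent elements $d_1,\ldots,d_4$ in one coset of $\spn X$, and either $p_X\in M$ or $p_X=d_1+d_2+d_3+d_4$.

{\rm(b)} There are independent vectors $t,s_1,s_2,s_3$ and a vector $s_4\equiv s_1+s_2+s_3$ such that $M$ contains $t$, all $s_i$ and $s_i+t$, both vectors congruent to $s_1+s_2$, and an element $b\equiv s_2+s_3$.
\end{lemma}

\begin{proof}
In (a), the six sums $d_i+d_j$ are the nonzero vectors of $\spn X$ other than $d_1+d_2+d_3+d_4$. So they are in $M$, and together with the $d_i$ they form $M(K_5)$. In (b), apply (a) to the Fano plane spanned by $t,s_1,s_2$ and the elements $s_3,s_3+t,s_4,b$.
\end{proof}

Let $Q$ be a flat of $M$. A {\em branch} of $Q$ is the set $K$ of elements of $M-Q$ that map to some one connected component of $M/Q$. Its {\em attachment} is
$$
W(K)=\spn K\cap\spn Q=\spn K\cap\spn{M-K}.
$$
If $W(K)$ is a proper subspace of $\spn Q$, of dimension at most $2$, whose nonzero vectors are all in $M$, then $M$ splits into $M-K$ and the closure of $K$.

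\begin{lemma}\label{branch}
Let $K$ be a branch of $Q$ with $d=\dim W(K)\in\{1,2,3\}$. There is a subset $C$ of $K$, independent modulo $\spn Q$, such that in $M/C$ some $d+1$ elements of $K$ lie in one nontrivial coset of $\spn Q$ and their pairwise sums span $W(K)$.
\end{lemma}

\begin{proof}
Let $N$ be the connected matroid on $K$, not simplified, obtained by working modulo $\spn Q$. Adding up the elements of a cycle of $N$ defines a linear map from the cycle space of $N$ onto $W(K)$. For a minor $N/C\backslash D$ with $C$ independent, we define a similar map by adding modulo $\spn C$. Contracting a non-loop does not change the image of this map. Choose a smallest connected minor $N'$ of positive rank for which the map is onto. It suffices to show that $N'$ has rank $1$.

Suppose not. Then, for every $e$, the minor $N'/e$ is disconnected, and so $N'\backslash e$ is connected. By minimality, the cycles avoiding $e$ do not map onto $W(K)$. They form a hyperplane of the cycle space, so they include the kernel. As this holds for all $e$, the kernel is zero and the dual of $N'$ has rank $d$.

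A connected binary matroid of rank $1$, $2$ or $3$ with more than one element has a spanning circuit, and deleting an element outside that circuit preserves connectivity. Since no $N'/e$ is connected, the dual of $N'$ is itself a circuit. Thus $N'$ has rank $1$ after all.
\end{proof}

A tetrahedron $X$ is {\em completable} in $M$ if there is an independent set $C\subseteq M$ whose sum is $p_X$ and for which $\spn C\cap\spn X=\{0,p_X\}$. In this case $X\cup C$ is a series extension of $F_7$.

\begin{lemma}\label{planes}
Let $M\in\cK$.

{\rm(a)} Every branch of an $F_7$-restriction has an attachment of dimension at most $2$.

{\rm(b)} If a tetrahedron $X$ is a flat and $p_X\in W(K)$ for a branch $K$ of $X$, then $X$ is completable in $X\cup K$.

{\rm(c)} A tetrahedron $X$ that is a flat has at most one branch with attachment $\spn X$.
\end{lemma}

\begin{proof}
Part (a) follows from Lemmas~\ref{branch} and \ref{k5}(a). For (b), take the $d+1$ elements given by Lemma~\ref{branch}. If $d\le2$, their pairwise sums are all the nonzero vectors of $W(K)$. If $d=3$, they miss only one, which is not $p_X$ by Lemma~\ref{k5}(a). So two of the elements, together with a subset of $C$, form the required set. For (c), one such branch could be used to complete $X$ to a Fano plane by contraction, and a second would then contradict (a).
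\end{proof}

A {\em ring of length $m\ge3$} consists of the $3m+1$ vectors
$$
t,\qquad s_i,\qquad s_i+t,\qquad b_i\qquad(i \bmod m),
$$
where $t,s_1,\ldots,s_m$ are independent and $b_i\equiv s_i+s_{i+1}$. We call $t$ the {\em tip}, the triangles $\{t,s_i,s_i+t\}$ the {\em spokes}, and the $b_i$ the {\em rim elements}. Modulo $t$, a ring is a wheel. It is {\em even} if $\sum b_i=0$ and {\em odd} if $\sum b_i=t$. Interchanging $s_i$ with $s_i+t$ where necessary, we see that length and parity determine a ring up to isomorphism.

For $m\ge4$, contracting a rim element gives a ring of length $m-1$ with the same parity. The even ring of length $3$ is $M(K_5)$, so every ring in a member of $\cK$ is odd. We write $D_m$ for the odd ring of length $m$. It is the triangular M\"obius matroid $\Delta_{m+1}$ of Mayhew, Royle and Whittle \cite{MRW}.

The deletion $D_m\backslash b_m$ is the cycle matroid of a chordal graph and has characteristic polynomial $(\lambda-1)(\lambda-2)(\lambda-3)^{m-1}$. Since $D_3/b_3=F_7$, induction gives
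\begin{equation}\label{ringpoly}
\chi(D_m;\lambda)=(\lambda-1)\bigl((\lambda-3)^m-(-1)^m\bigr).
\end{equation}
In particular, $D_m$ has non-real characteristic roots, and $\beta(D_3)=7$. Two consecutive spokes and the rim element $b_i$ between them form a tetrahedron $P_i$, which we call a {\em face}.

\begin{lemma}\label{rings}
Let $M\in\cK$.

{\rm(a)} If $M$ contains $D_3$, then the flat it spans is $D_3$, $C_{11}$ or $C_{12}$.

{\rm(b)} If $M$ contains $D_m$ with $m\ge4$, then this $D_m$ is a modular flat.

{\rm(c)} The only tetrahedra of $D_3$ and $D_4$ are their faces. Every triangle of $D_4$ lies in a face, and in just one face if it avoids the tip.
\end{lemma}

\begin{proof}
(a) The nonzero vectors of $\spn{D_3}$ outside $D_3$ are the three vectors $b_i+t$, which form a line, and the two vectors $w$ and $w+t$, where $w=s_1+s_2+s_3$. Adding $b_i+t$ creates an even ring. Adding one or both of the others gives $C_{11}$ or $C_{12}$.

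(b) We first show that adding a new point $z\in\spn{D_m}$ creates an $M(K_5)$-minor. Write $z\equiv\sum_{i\in I}s_i$, so that $|I|\ge2$.

If $|I|=2$, then $z$ together with one of the two arcs of the rim joining these spokes has sum zero. That arc is not a single element, so we obtain an even ring.

Let $|I|\ge3$. If $m\ge5$, contract a rim element with exactly one of its spokes in $I$, or any rim element if $|I|=m$. The image of $z$ still involves at least three spokes, so we may assume that $m=4$. If $I=\{1,2,3\}$, contract $z$. The first three spokes become a Fano plane, and Lemma~\ref{k5}(a) applies to $s_4,s_4+t,b_3,b_4$. If $|I|=4$, then $b_1+b_3$ and $b_2+b_4$ are $z$ and $z+t$ in some order, say $b_1+b_3=z+t$. Now Lemma~\ref{k5}(b) applies after contracting $z$.

Let $F$ be a flat of $M$. The space $\spn F\cap\spn{D_m}$ is spanned by the sums of those subsets of $F$ that are circuits modulo $\spn{D_m}$. If such a sum is nonzero, then contracting all but one element of the subset makes it an element of a minor containing $D_m$. So it lies in $D_m$, and hence in $F$. Thus $F$ and $D_m$ form a modular pair.

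(c) The span of a tetrahedron of $D_3$ contains exactly one of the five vectors listed in (a), and it meets every line of $\spn{D_3}$. So it contains some $b_i+t$, avoids $w$ and $w+t$, and contains $t$. Modulo $t$ it is therefore a triangle of the wheel. This triangle is not the rim, so the tetrahedron is a face. The assertions about $D_4$ also follow by reducing modulo $t$, since the wheel with four spokes has no tetrahedron and its triangles are the images of the faces.
\end{proof}

\section{Families of tetrahedra}

Let $X$ and $Y$ be tetrahedra with $j=\sqcap(X,Y)\le2$, and put $U=\spn{X\cup Y}$. A {\em link} for $X$ and $Y$ is a set of $3-j$ vectors of $U$ whose span is a complement in $U$ of both $\spn X$ and $\spn Y$. When $j=2$, this is a single vector of $U$ outside $\spn X\cup\spn Y$.

\begin{lemma}\label{pairs}
Suppose that $M\in\cK$ contains $X$, $Y$ and a link $\Lambda$. Then one of the following holds.
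\begin{itemize}
\item[\rm(T)] $j=2$, $X\cap Y$ is a triangle, $\Lambda\ne\{p_X+p_Y\}$, and $X\cup Y\cup\Lambda$ is $D_3$.
\item[\rm(P)] $j=2$, $p_X=p_Y\notin M$, and $X\cup Y\cup\Lambda$ is $C_{11}$.
\item[\rm(V)] $j=1$, $X\cap Y=\{t\}$, and $X\cup Y\cup\Lambda$ is $D_4$, with tip $t$ and with $X$ and $Y$ as opposite faces.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $j=2$. Let $L=\spn X\cap\spn Y$ and $\Lambda=\{z\}$. Three elements of $Y-L$, together with $z$, are independent and lie in one coset of $\spn X$. Lemma~\ref{k5}(a) shows that $p_X\notin M$, and likewise $p_Y\notin M$. So either $p_X=p_Y\in L$ or neither missing point is in $L$.

In the first case, the nonzero vectors of $U$ outside $X\cup Y\cup\Lambda$ form a line and one further point, and (P) holds. In the second case, the three elements of $Y-L$ have sum $p_Y$, so $z\ne p_X+p_Y$ by Lemma~\ref{k5}(a). Then $X\cup Y\cup\Lambda$ is a ring with tip $z+p_X+p_Y\in L$, and (T) holds.

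Now let $j\le1$. Reduction modulo $\spn\Lambda$ defines an isomorphism $\phi:\spn X\to\spn Y$, and the elements of $\Lambda$ have the form $z_i=x_i+\phi(x_i)$ with $x_i\in\spn X$. Let $L_i$ be the line spanned by $\spn X\cap\spn Y$ and the $x_l$ with $l\ne i$. Contracting $\Lambda-\{z_i\}$ puts us in the case $j=2$, with common line $L_i$. Writing $p=p_X$ and $p'=\phi^{-1}(p_Y)$, we conclude that either $p=p'$ and this point is on every $L_i$, or $p\ne p'$ and neither point is on any $L_i$. If $j=0$, the three lines $L_i$ have no common point and cover six of the seven points of $\spn X$, so both alternatives fail.

Hence $j=1$, and $L_1$ and $L_2$ meet in the common point $t$ of $\spn X$ and $\spn Y$. If $p=p'$, then $t=p_X=p_Y$. Contracting the element $x_1+x_2$ of $X$ makes $t$ an element, and Lemma~\ref{k5}(a) applies to $Y$ and $x_1,x_1+t,z_1,z_2$, a contradiction. So $p\ne p'$, the $L_i$ are triangles of $X$, and the $\phi(L_i)$ are triangles of $Y$. These four triangles are the spokes of a ring, and (V) holds.
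\end{proof}

A family $\cY$ of tetrahedra is {\em separable} if it can be partitioned into two nonempty subfamilies whose unions $A$ and $B$ satisfy $\sqcap(A,B)\le2$.

\begin{proposition}\label{families}
Suppose that $M\in\cK$ has no restriction isomorphic to $F_7$, to $C_{11}$, or to $D_m$ with $m\ge4$. Then an inseparable family $\cY$ of two or more tetrahedra of $M$ consists of the three faces of a $D_3$.
\end{proposition}

\begin{proof}
We work in $N=\bigcup\cY$. As there is no Fano plane, all tetrahedra are flats.

\smallskip\noindent{\em Step 1: every branch $K$ of a flat $Q$ of $N$ of rank at least $3$ has $\dim W(K)\ge3$.}
If a member $Z$ of $\cY$ is not contained in $Q$, then $Z-Q$ spans $\spn Z$. It also lies in one branch, since its image in $N/Q$ is a point, a triangle or a tetrahedron. The members that meet $K$ therefore span $\spn K$, and the others lie in $N-K$. If there are others, the claim follows from inseparability. If not, then $W(K)=\spn Q$.

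By Lemma~\ref{planes}(c), it follows that $N/B$ is connected for every tetrahedron $B$ of $N$ other than $N$ itself.

\smallskip\noindent{\em Step 2: for distinct $X,Y\in\cY$, there is a set $C$, independent modulo $U=\spn{X\cup Y}$, such that $N/C$ contains a link.}
Tutte's linking theorem \cite{Tutte} says that, for disjoint sets $X$ and $Y$ in a matroid, the minimum of $\sqcap(A,B)$ over partitions $(A,B)$ with $X\subseteq A$ and $Y\subseteq B$ equals the maximum of $\sqcap(X,Y)$ over contractions of other elements. We apply it after doubling the elements of $X\cap Y$.

A tetrahedron is not the union of two lines, so each member of $\cY$ lies in $\spn A$ or in $\spn B$. By inseparability the minimum is $3$. So there is a set $C'$ modulo which $X$ and $Y$ span the same $3$-dimensional space. Let $C$ be a maximal subset of $C'$ that is independent modulo $U$. The image of $C'$ in $N/C$ then contains a link.

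Thus each pair of members has type (T), (P) or (V) in Lemma~\ref{pairs}, and any two members share an element. For a pair of type (V), enlarge $C$ until $\spn C$ is a complement of $U$ in $\spn N$. By Lemma~\ref{rings}(b), the projection $\rho$ onto $U$ with kernel $\spn C$ maps $N$ into $D_4\cup\{0\}$, and every element of $D_4$ is in its image. We call $\rho$ a {\em retraction} for the pair.

\smallskip\noindent{\em Step 3: the proposition holds if no pair has type {\rm(V)}.}
Now the spans of any two members meet in a line. Suppose that three members lie in a $4$-dimensional space $U$. One of them contains a link for the other two. By Lemmas~\ref{pairs} and \ref{rings} and the absence of $C_{11}$, the flat $N\cap U$ is $D_3$ and the three members are its faces. Their spans have no common line, so no member can lie outside $U$, and we are done.

Otherwise the spans of all members contain a common line $L$, and the members give distinct points modulo $L$. By inseparability, these points are dependent. Take a circuit $X_1,\ldots,X_l$ among them, so that $l\ge4$, and contract one element of $X_i-L$ for each $i\ge4$. Every element of $X_3-L$ becomes a link for $X_1$ and $X_2$.

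If this pair has type (P), then $L$ contains the missing point $p$ of $X_1$, and $X_4-L$ is a full coset of $L$. The contraction makes $p$ an element, contrary to Lemma~\ref{pairs}. If the pair has type (T), note that $X_3-L$ and $X_4-L$ each contain three of the four vectors in their cosets. So we can choose the contracted element of $X_4$ to make $p_{X_1}+p_{X_2}$ an element, which again contradicts Lemma~\ref{pairs}.

\smallskip
From now on we assume that some pair has type (V), and seek a contradiction.

\smallskip\noindent{\em Step 4: no pair has type {\rm(P)}.}
Suppose that $X$ and $Y$ have type (P), with common line $L$ and missing point $p$. There is a member $Z$ whose span does not contain $L$. It does not lie in $\spn{X\cup Y}$, as there is no $C_{11}$. So its span cannot meet both $\spn X$ and $\spn Y$ in lines, and we may assume that $X$ and $Z$ have type (V). Let $\rho$ be a retraction for $X$ and $Z$, with kernel $\spn C$. Label $D_4$ so that $X=P_1$, $Z=P_3$, and
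$$
b_1=s_1+s_2,\quad b_2=s_2+s_3,\quad b_3=s_3+s_4,\quad b_4=s_4+s_1+t.
$$

The set $\rho(Y-L)$ is a coset of $L$, so it is closed under adding $p=b_1+t$. Two vectors of $D_4\cup\{0\}$ with sum $p$ must both lie in $X$. Hence $\rho(Y-L)=X-L$, and $Y-L=(X-L)+z$ for a nonzero vector $z\in\spn C$. A common element of $Y$ and $Z$ is fixed by $\rho$, so it lies in $X$ and equals $t$. Therefore $t\in L$, and $X-L=\{s_1,s_1+t,s_2,s_2+t\}$.

Contract all of $C$ except for one element that occurs in the expansion of $z$. The resulting minor lies in $\spn{D_4}\oplus\spn z$. It contains $X$, $Y$, $Z$, and elements $b_2+\varepsilon_2z$ and $b_4+\varepsilon_1z$ with $\varepsilon_i\in\{0,1\}$. Put $s_i'=s_i+\varepsilon_iz$ for $i=1,2$. The vectors $s_i'$, $s_i'+t$, $s_i'+z$ and $s_i'+z+t$ all lie in $X\cup Y$. When we contract $s_1'+z$, the element $s_2'+z+t$ becomes $s_1'+s_2'+t$. We now have a ring with spokes through $s_1',s_2',s_3,s_4$ and rim elements
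$$
s_1'+s_2'+t,\quad s_2'+s_3,\quad s_3+s_4,\quad s_4+s_1'+t.
$$
This ring is even, a contradiction.

\smallskip\noindent{\em Step 5: if $X$ and $Y$ have type {\rm(V)}, then their common element $t$ lies in every member.}
Suppose that $t\notin Z$, and choose $a\in Z\cap X$ and $b\in Z\cap Y$. Under a retraction for $X$ and $Y$, the nonzero images of elements of $Z$ form a triangle or tetrahedron of $D_4$ containing $a$ and $b$. By Lemma~\ref{rings}(c), $a$ and $b$ lie in a common face. So they lie on spokes, that is, $a+t\in X$ and $b+t\in Y$. Also $Z$ is not contained in $U=\spn{X\cup Y}$, for it would then be a face and contain $t$. Hence $\spn Z\cap U=\spn{a,b}$, and $Z$ forms pairs of type (V) with both $X$ and $Y$. The same argument for the pair $X,Z$ shows that $a+b\in Z$. Thus
$$
B=\{t,\,a,\,b,\,t+a,\,t+b,\,a+b\}
$$
is a tetrahedron of $N$ that shares a triangle with each of $X$, $Y$ and $Z$. The roles of these three members are now symmetric, and they map to independent points $\bar x,\bar y,\bar z$ of $N/B$.

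By Step 1, $N/B$ is connected. Deleting or contracting the elements outside $\spn{\bar x,\bar y,\bar z}$ one at a time, we reach a connected minor with basis $\bar x,\bar y,\bar z$. So, up to symmetry, some contraction of $N$ that preserves $\spn{X\cup Y\cup Z}$ has either an element $w$ in the class $\bar x+\bar y+\bar z$, or an element $w$ in the class $\bar y+\bar z$ and another in the class $\bar x+\bar y$. Contract $w$.

In both cases $Z$ becomes a tetrahedron in $U$ that contains $\{a,b,a+b\}$ and is different from $B$. In both cases there is also an element in the class $\bar x+\bar y$, and together with $a+b$ it forms a link for $X$ and $Y$. By Lemmas~\ref{pairs} and \ref{rings}(b), the elements in $U$ form a $D_4$ with tip $t$. The triangle $\{a,b,a+b\}$ lies in two of its tetrahedra, contrary to Lemma~\ref{rings}(c).

\smallskip\noindent{\em Step 6: the final contradiction.}
Each member of $\cY$ now consists of two triangles through $t$, which we again call spokes, and one rim element. Let $H$ be the simple graph whose vertices are the spokes and whose edges are the members. Since a pair has type (V), the rank of $N$ is at least $5$.

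We claim that the spokes are independent as points of $N/t$. If not, let $s_1,\ldots,s_l$ represent a smallest circuit of spokes. There is no Fano plane, so $l\ge4$. Let $Q$ be the flat spanned by $t$ and the $s_i$.

Suppose that $Q$ has a branch $K$. Then $K$ contains both elements of some spoke other than $t$, so $t\in W(K)$. By Step 1, $W(K)$ has a $3$-dimensional subspace containing $t$. Choose $l-3$ of the $s_i$ that span a complement of this subspace in $\spn Q$, and contract them. The flat $Q$ becomes a Fano plane with a branch whose attachment is $3$-dimensional, contrary to Lemma~\ref{planes}(a).

So $Q=N$ and $l\ge5$. Any further spoke would lie in a smaller circuit, so $H$ has exactly $l$ vertices. It is connected, as $\cY$ is inseparable, and so it contains a tree on four vertices, say $s_1,\ldots,s_4$. Write $b_{ij}$ for the rim element of the edge $s_is_j$. Contract $s_6,\ldots,s_l$ and one of $s_5$ and $s_5+t$. This makes $s_1+s_2+s_3+s_4$ equal to $0$ or to $t$, as we please.

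If the tree is the path $s_1s_2s_3s_4$, choose so that $b_{12}+b_{34}=t$. Then Lemma~\ref{k5}(b) applies. If it is a star with center $s_1$, choose so that $b_{12}+b_{13}+b_{14}=0$. These three elements and the spokes through $s_2,s_3,s_4$ then form an even ring. Both cases are impossible, and the claim is proved.

Because the spokes are independent and $\cY$ is inseparable, $H$ is $2$-connected. It has at least four vertices, so it contains a cycle of length $m\ge4$. The corresponding members form a ring, which must be $D_m$. This is contrary to the hypothesis.
\end{proof}

\section{The beta invariant}\label{beta}

Let $\pi(M)$ be the product of the beta invariants of the components of $M$. It follows from \eqref{delcon} that
\begin{equation}\label{subadd}
\pi(M)\le\pi(M\backslash e)+\pi(M/e).
\end{equation}
We also have $\pi(M\backslash e)\le\pi(M)$. To see this, we may assume that $M$ is connected and has at least two elements. Then $M$ is a series connection of one or more connected matroids $M_i$ such that the $M_i\backslash e$ are the components of $M\backslash e$, and $\beta(M)=\prod\beta(M_i)\ge\prod\beta(M_i\backslash e)$.

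To handle the case of equality we need one more definition. A simple binary matroid $B$ is {\em sensitive} at one of its tetrahedra $X$ if $\pi(M)>\pi(B)$ for every simple binary matroid $M\supseteq B$ in which $X$ is completable. Since $\beta(M(K_4))=2$ and a series extension of $F_7$ has beta invariant $3$, a tetrahedron is sensitive at itself.

\begin{lemma}\label{product}
Let $A$ and $B$ be subsets of a simple binary matroid $M$ with $\sqcap(A,B)\le2$. Then
$$
\pi(M)\ge\pi(A)\,\pi(B).
$$
The inequality is strict if $B$ is sensitive at a tetrahedron $X$ that is completable in $M$.
\end{lemma}

\begin{proof}
We use induction on $|M|$. If $A\subseteq\spn B$, then $A$ has rank at most $2$ and $\pi(A)=1$, so both assertions are immediate. Otherwise choose $e\in A-\spn B$. Deleting or contracting $e$ leaves $B$ intact and does not increase $\sqcap(A,B)$. For the second assertion, let $C$ be a set that completes $X$. If $e\in C$, then $C-\{e\}$ completes $X$ in $M/e$. If $e\notin C$, then $C$ completes $X$ in $M\backslash e$. There are three cases.

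Suppose first that no component of $M\backslash e$ spans $e$. Then $e$ is a coloop, or deleting $e$ disconnects its component, and so $\pi(M)=\pi(M/e)$. No component of $A\backslash e$ spans $e$ either, so $\pi(A)=\pi(A/e)$. If $e\notin C$, then $e$ is not in the span of the connected set $X\cup C$. Thus $X$ is completable in $M/e$ in any event, and we apply induction to $M/e$.

Suppose next that $M$ is the union of proper subsets $M'$ and $M''$, both containing $e$, whose spans meet in $\spn e$. Let $A',A'',B',B''$ be their intersections with $A$ and $B$. As $\beta$ is multiplicative under parallel connection, $\pi(M)=\pi(M')\pi(M'')$ and $\pi(A)=\pi(A')\pi(A'')$. As $e\notin\spn B$, we have $B=B'\oplus B''$. The inequality follows by induction.

For strictness in this case, we may assume that $X\subseteq B'$. Taking direct sums with $B''$ shows that $B'$ is sensitive at $X$. If $C$ is not contained in $M'$, then $C-M'$ has sum $e$ and can be replaced by $e$. So $X$ is completable in $M'$, and the inequality for $M'$ is strict.

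In the remaining case, $M$, $M\backslash e$ and $M/e$ are all connected. By \eqref{delcon}, induction and \eqref{subadd},
$$
\pi(M)=\pi(M\backslash e)+\pi(M/e)\ge\bigl(\pi(A\backslash e)+\pi(A/e)\bigr)\pi(B)\ge\pi(A)\pi(B).
$$
Under the additional hypothesis, $X$ is completable in one of the two minors, and so the first inequality is strict.
\end{proof}

\begin{proposition}\label{lower}
Let $M\in\cK$ be nonempty and connected, with no restriction isomorphic to $F_7$, to $C_{11}$, or to $D_m$ with $m\ge4$. Let $k$ and $c$ be as in Lemma~\ref{sums}. Then
$$
\beta(M)\ge2^{k-c/2}.
$$
If equality holds, then $c=0$ and no tetrahedron is completable in $M$.
\end{proposition}

\begin{proof}
Starting with the family of all tetrahedra, repeatedly partition separable families until only inseparable ones are left. By Proposition~\ref{families}, each of these is a single tetrahedron or the set of faces of a $D_3$. Let $h$ be the number of the second kind.

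Each of these $D_3$'s is a flat by Lemma~\ref{rings}(a), and it contains a plane $\{t,b_1,b_2,b_3\}$ which is a circuit. The spans of two of them meet in at most a line, so these planes are distinct and $h\le c$. Applying Lemma~\ref{product} to each partition gives
$$
\beta(M)\ge2^{k-3h}\,7^h\ge2^{k-h/2}\ge2^{k-c/2}.
$$

Suppose that equality holds. Since $7>2^{5/2}$, we have $h=c=0$, and every family $\cY$ occurring in the process has $\pi(\bigcup\cY)=2^{|\cY|}$. Fix a tetrahedron $X$. Working upward from $\{X\}$, the strict form of Lemma~\ref{product} shows that $\bigcup\cY$ is sensitive at $X$ for each of these families that contains $X$. In particular the union of all the tetrahedra is sensitive at $X$. As $\beta(M)=2^k$, it follows that $X$ is not completable in $M$.
\end{proof}

\section{Supersolvable matroids}\label{supersolvable}

We can now prove Theorem~\ref{matroidmain}, together with a description of the matroids involved.

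\begin{theorem}\label{equivalent}
For a simple binary matroid $M$ with no $M(K_5)$-minor, the following are equivalent.
\begin{enumerate}
\item The characteristic roots of $M$ are real, and $M$ has no $C_{11}$-restriction.
\item $M$ belongs to $\cS$, that is, it can be built from points, triangles, $M(K_4)$'s and Fano planes by gluing along the empty set, a point or a triangle.
\item $M$ is supersolvable.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{glue} shows that (2) implies (3). The matroid $C_{11}$ contains $D_3$, so by Lemma~\ref{rings}(a) a $C_{11}$-restriction spans a flat isomorphic to $C_{11}$ or $C_{12}$. Deletion and contraction, starting from \eqref{ringpoly}, give
\begin{align*}
\chi(C_{11};\lambda)&=(\lambda-1)(\lambda-2)(\lambda^2-8\lambda+17),\\
\chi(C_{12};\lambda)&=(\lambda-1)(\lambda-2)(\lambda^2-9\lambda+21).
\end{align*}
Both have non-real roots, so neither matroid is a flat of a supersolvable matroid. Hence (3) implies (1).

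We prove that (1) implies (2) by induction on $|M|$. If $M$ splits, both parts satisfy (1). So we may assume that $M$ does not split and has rank at least $3$. In particular, $M$ is connected. If $M$ contains $F_7$, then Lemma~\ref{planes}(a) shows that this plane has no branch, and $M=F_7$. Assume that $M$ contains no $F_7$. It contains no $D_m$ with $m\ge4$, for that would be a modular flat by Lemma~\ref{rings}(b), and the polynomial \eqref{ringpoly} would divide $\chi(M;\lambda)$.

The roots of $p(\lambda)=\chi(M;\lambda)/(\lambda-1)$ are greater than $1$, and $|p(1)|=\beta(M)$. Lemmas~\ref{cubic} and \ref{sums} give
$$
\log_2\beta(M)\le k-\frac c2.
$$
Proposition~\ref{lower} gives the reverse inequality, so equality holds in both. Thus the roots of $p$ are all $2$ or $3$, we have $c=0$ and $\beta(M)=2^k$, and no tetrahedron is completable.

If $k=0$, then every root of $p$ is $2$, contrary to Lemma~\ref{twotree}. So $M$ contains a tetrahedron $X$. By Lemma~\ref{planes}(b), the attachment of a branch of $X$ would avoid $p_X$, and $M$ would split. Hence $X$ has no branch, and $M=M(K_4)$.
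\end{proof}

The matroid $C_{11}$ has an $F_7$-minor, so it is not regular. A supersolvable binary matroid with no $F_7$-restriction is graphic \cite{Ziegler}, and the cycle matroid of a simple graph is supersolvable exactly when the graph is chordal \cite{St72}. This gives the following consequence.

\begin{corollary}
A simple regular matroid with no $M(K_5)$-minor has only real characteristic roots if and only if it is the cycle matroid of a chordal graph. In particular, a simple graph with no $K_5$-minor has only real chromatic roots if and only if it is chordal.
\end{corollary}

It remains to consider matroids that contain $C_{11}$. Such a restriction can be attached to the rest of the matroid in only a limited way.

\begin{proposition}\label{leaves}
Let $Q$ be the flat spanned by a $C_{11}$-restriction of $M\in\cK$. Then every branch $K$ of $Q$ has $\dim W(K)\le2$. If $M\ne Q$ and $M$ does not split, then $Q=C_{11}$ and every $W(K)$ contains the point that extends $Q$ to $C_{12}$.
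\end{proposition}

\begin{proof}
Let $L$ be the line missing from $C_{12}$. Two cosets of $L$ lie entirely in $C_{11}$. They span $\spn Q$, and contracting any of their elements turns $Q$ into $F_7$. If $W(K)$ had a $3$-dimensional subspace, then contracting one of these elements outside that subspace would contradict Lemma~\ref{planes}(a).

So $\dim W(K)\le2$, and by Lemma~\ref{branch} every nonzero vector of $W(K)$ is an element of a minor containing $Q$. By Lemma~\ref{rings}(a), no such vector is on $L$. If $M$ does not split, one of them is not in $Q$, and it must be the twelfth point.
\end{proof}

If a member $M$ of $\cK$ with real characteristic roots contains $C_{11}$, then $M\ne Q$, and so Proposition~\ref{leaves} gives a vertical separation of order at most $3$. The conjecture of Kung and Royle therefore holds for all vertically $4$-connected matroids, even with real roots in place of integral ones. A smallest counterexample would not split, and it would contain a copy of $C_{11}$ attached only through its twelfth point and lines through that point.

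Our argument does not exclude this configuration, because Proposition~\ref{lower} fails for $C_{11}$: it has $k=6$ and $c=2$, but its beta invariant is $10$. We expect that the hypothesis on $C_{11}$ can be dropped from Theorem~\ref{matroidmain}, but we have not been able to prove this.

\end{document}
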